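# A contraction proof of Nakamura's vanishing theorem for the Shelukhin–Chekanov–Hofer metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura proved that, when the Liouville flow is complete, the Legendrian lift of a closed, exact, displaceable Lagrangian has identically vanishing Shelukhin–Chekanov–Hofer pseudo-metric. We give a short direct proof. A single contactomorphism preserves the lifts of both the Lagrangian and its displaced copy while contracting the contact form, so the two lifts are at distance zero. Placing the second lift above the support of a given contactomorphism then gives vanishing on the whole isotopy class, without the Rosen–Zhang dichotomy. As a by-product we prove Nakamura's conjecture that vanishing of the Chekanov–Hofer pseudo-metric always passes to the Legendrian lift.

## 1. Introduction

### The theorem

Let $(M,d\lambda)$ be an exact symplectic manifold of positive dimension. Its Liouville field $Z$ is defined by $\iota_Z d\lambda=\lambda$. Its contactization is
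$$Y=M\times\mathbb R,\qquad \alpha=dz+\lambda .$$
A *lift* of a closed (compact, without boundary) exact Lagrangian $L\subset M$ is a Legendrian
$$\{(x,u(x)):x\in L\}\subset Y,\qquad\text{where } du=-\lambda|_{TL}.$$

Each compactly supported Hamiltonian $H_t\colon Y\to\mathbb R$, $t\in[0,1]$, determines a contact vector field $X_t$ with $\alpha(X_t)=H_t$. Write $\phi_H$ for its time-one map and $\mathcal G$ for the group of all such maps. By the isotopy extension theorem [Ge, Theorem 2.6.2], the Legendrian isotopy class of a closed Legendrian is its $\mathcal G$-orbit. The *Shelukhin–Chekanov–Hofer pseudo-metric* [Sh, RZ] on such a class is
$$d(A,B)=\inf\{\|H\|:\phi_H(A)=B\},\qquad \|H\|=\int_0^1\max|H_t|\,dt .$$
It is finite. Reversing and concatenating isotopies gives symmetry and the triangle inequality.

**Theorem 1** (Nakamura [Na, Theorem 5])**.** *Suppose that $Z$ is complete. Let $L_0,L_1\subset M$ be closed exact Lagrangians that are Hamiltonian isotopic and disjoint. Then $d$ vanishes identically on the Legendrian isotopy class of any lift $\Lambda_0$ of $L_0$.*

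Such Lagrangians exist by work of Muller [Mul] and Murphy [Mur]. The theorem therefore disproves the conjecture of Rosen and Zhang [RZ, Conjecture 1.11] that $d$ is non-degenerate for all closed connected Legendrians.

### Previous proofs

Nakamura's proof has three stages.

1. Following Sikorav's example in [Ch], he combines the Liouville flow with a correcting Hamiltonian isotopy. This yields a continuous family of Hamiltonians that carry $L_0$ to $L_1$ and have norms tending to zero.
2. The lifted isotopies carry $\Lambda_0$ to lifts of $L_1$ of uncontrolled height. He treats separately the case where the heights have a convergent subsequence and the case where they diverge. In each case he finds two distinct Legendrians at distance zero.
3. He applies the dichotomy of Rosen and Zhang [RZ, Theorem 1.10]: on the class of a closed connected Legendrian, $d$ is either non-degenerate or identically zero. The dichotomy is proved using rigid loci and contact fragmentation.

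Independently, Cant [Ca, Theorem 2] proved degeneracy for Legendrians in products $Y_0\times SY_1$, built from closed exact Lagrangians in a symplectization $SY_1$. His proof also starts from Sikorav's example, and also uses the dichotomy to pass from degeneracy to vanishing.

More recently, del Pino and Nakamura [dPN, Corollary 1.22] used a quantitative $h$-principle to prove vanishing for all closed Legendrians, for a suitable contact form on any contact manifold that is overtwisted at infinity. Theorem 1 has no overtwistedness hypothesis.

### What is new

Section 2 proves Theorem 1 as stated, from two observations.

* The Legendrian distance can be rescaled directly, by one contactomorphism that preserves both Legendrians. This replaces stages 1 and 2. There is no family of Hamiltonians, no height to track, and no case distinction.
* The rescaling works for a lift of $L_1$ at *any* height, so we may choose a lift that is fixed by a given element of $\mathcal G$. One triangle inequality then replaces stage 3. Neither the dichotomy nor fragmentation is used.

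The idea of shrinking Hofer length by Liouville scaling is Sikorav's (see [Ch], and also [Bi]). Changing a Liouville form so that it vanishes on an exact Lagrangian is a standard device.

Section 3, which is not needed for Theorem 1, uses the same triangle inequality to prove [Na, Conjecture 6]. I know of no earlier proof of that conjecture.

## 2. Proof of Theorem 1

We use two standard computations.

**(a) Conjugation** (cf. [Sh, RZ]). *If a diffeomorphism $g$ of $Y$ satisfies $g^*\alpha=c\,\alpha$ for a function $0<c\le C$, then $d(gA,gB)\le C\,d(A,B)$.*

Indeed, if the flow of $X_t$ carries $A$ to $B$, then the flow of $g_*X_t$ carries $gA$ to $gB$. Its Hamiltonian is $\alpha(g_*X_t)=(cH_t)\circ g^{-1}$. Every $\phi\in\mathcal G$ has compact support, so it admits such a constant $C_\phi$.

**(b) Lifting.** *A Hamiltonian isotopy from $L$ to $L'$ induces a Legendrian isotopy from any lift of $L$ to some lift of $L'$.*

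Indeed, suppose $\iota_{v_t}d\lambda=-dh_t$, and put $X_t=v_t+(h_t-\lambda(v_t))\,\partial_z$. Then $\alpha(X_t)=h_t$ and $\mathcal L_{X_t}\alpha=dh_t-dh_t=0$. So the flow of $X_t$ preserves $\alpha$ and covers the flow of $v_t$.

**Proof of Theorem 1.** Fix $\phi\in\mathcal G$. It suffices to show that $d(\Lambda_0,\phi\Lambda_0)=0$.

*Step 1: a lift fixed by $\phi$.* By (b), $\Lambda_0$ is Legendrian isotopic to a lift $\Lambda_1$ of $L_1$. Translation in $z$ is a Legendrian isotopy through lifts, so we may take $\Lambda_1$ to lie above the compact support of $\phi$. Then $\phi\Lambda_1=\Lambda_1$, and (a) gives
$$d(\Lambda_0,\phi\Lambda_0)\le d(\Lambda_0,\Lambda_1)+d(\phi\Lambda_1,\phi\Lambda_0)\le(1+C_\phi)\,d(\Lambda_0,\Lambda_1).\tag{1}$$

*Step 2: a contraction preserving both lifts.* Since $L_0$ and $L_1$ are compact and disjoint, there is a function $f\in C_c^\infty(M)$ whose graph contains both $\Lambda_0$ and $\Lambda_1$. Put $w=z-f(x)$ and $\mu=\lambda+df$. In the coordinates $(x,w)$ on $Y$,
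$$\alpha=dw+\mu,\qquad \Lambda_i=L_i\times\{0\},\qquad \mu|_{TL_i}=0\qquad(i=0,1).$$

Define $V$ by $\iota_Vd\lambda=\mu$. It equals $Z$ outside a compact set, so it is complete. Cartan's formula gives $\mathcal L_V\mu=\mu$, so its flow $\Phi_t$ satisfies $\Phi_t^*\mu=e^t\mu$. Since $d\lambda(V,\cdot)=\mu$ vanishes on $TL_i$ and $L_i$ is Lagrangian, $V$ is tangent to $L_i$. Hence the diffeomorphism
$$g(x,w)=\bigl(\Phi_{-1}(x),\,e^{-1}w\bigr)$$
satisfies $g\Lambda_0=\Lambda_0$, $g\Lambda_1=\Lambda_1$ and $g^*\alpha=e^{-1}\alpha$. By (a),
$$d(\Lambda_0,\Lambda_1)=d(g\Lambda_0,g\Lambda_1)\le e^{-1}\,d(\Lambda_0,\Lambda_1).$$
This distance is finite, so it is zero. Now (1) gives $d(\Lambda_0,\phi\Lambda_0)=0$. ∎

The proof does not require $L_0$ to be connected.

## 3. A by-product: Nakamura's conjecture

The *Chekanov–Hofer pseudo-metric* on the Hamiltonian isotopy class of a closed Lagrangian in $M$ is $\delta(L,L')=\inf\|h\|$. The infimum is over compactly supported Hamiltonians $h_t$ on $M$ whose time-one map carries $L$ to $L'$. Using the oscillation of $h_t$ in place of $\max|h_t|$ changes $\delta$ by a factor of at most two.

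**Theorem 2** (conjectured in [Na, Conjecture 6])**.** *Let $L$ be a closed exact Lagrangian in $(M,d\lambda)$, with no assumption on the Liouville flow. If $\delta$ vanishes identically on the Hamiltonian isotopy class of $L$, then $d$ vanishes identically on the Legendrian isotopy class of any lift $\Lambda$ of $L$.*

Here we do use the classical fragmentation lemma (see [Ba]), in the way that Usher [Us] and Rosen and Zhang [RZ, Proposition 1.9] use it to prove vanishing criteria. We include its proof.

**Lemma 3.** *Given an open cover of $Y$, every element of $\mathcal G$ is a finite product of elements of $\mathcal G$, each of which is the identity outside some member of the cover.*

*Proof.* Let the element be $\phi_H$, with all $H_t$ supported in a compact set $K$. Choose members $U_1,\dots,U_k$ of the cover and functions $\rho_j\in C_c^\infty(U_j)$ with $\sum_j\rho_j=1$ on $K$. Let $X^j_t$ be the contact vector field of $(\rho_1+\dots+\rho_j)H_t$. Then $X^0_t=0$, the field $X^k_t$ generates $\phi_H$, and $X^j_t=X^{j-1}_t$ off $\operatorname{supp}\rho_j$.

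These fields are compactly supported. So there is $\tau>0$ such that, for each $j$, no trajectory of $X^j_t$ travels from $Y\setminus U_j$ to $\operatorname{supp}\rho_j$ in time at most $\tau$.

Divide $[0,1]$ into intervals of length at most $\tau$. It suffices to factor the flow of $X_t^k$ over one such interval. Let $\psi_j\in\mathcal G$ be the flow of $X^j_t$ over that interval. By the choice of $\tau$, we have $\psi_j=\psi_{j-1}$ on $Y\setminus U_j$. Since $\psi_0=\mathrm{id}$,
$$\psi_k=(\psi_0^{-1}\psi_1)(\psi_1^{-1}\psi_2)\cdots(\psi_{k-1}^{-1}\psi_k)$$
is the required factorization. ∎

*Proof of Theorem 2.* Let $\mathcal N=\{\phi\in\mathcal G:d(\Lambda,\phi\Lambda)=0\}$. We must show that $\mathcal N=\mathcal G$. The set $\mathcal N$ is closed under composition, because (a) gives
$$d(\Lambda,\phi\psi\Lambda)\le d(\Lambda,\phi\Lambda)+C_\phi\,d(\Lambda,\psi\Lambda).$$

For each $L'$ Hamiltonian isotopic to $L$, put $U_{L'}=(M\setminus L')\times\mathbb R$. We claim that every $\phi\in\mathcal G$ that is the identity outside $U_{L'}$ belongs to $\mathcal N$.

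Let $h_t$ be any compactly supported Hamiltonian carrying $L$ to $L'$. By (b), the contact Hamiltonian $h_t(x)$ carries $\Lambda$ to a lift $\Lambda'$ of $L'$. Multiply it by a compactly supported function $\chi(z)\in[0,1]$ that equals $1$ near the trace of $\Lambda$. This shows that $d(\Lambda,\Lambda')\le\|h\|$. Whatever the height of $\Lambda'$, it lies in $L'\times\mathbb R$ and so is fixed by $\phi$. As in (1),
$$d(\Lambda,\phi\Lambda)\le(1+C_\phi)\,d(\Lambda,\Lambda')\le(1+C_\phi)\,\|h\|.$$
The infimum of $\|h\|$ is $\delta(L,L')=0$, which proves the claim.

Finally, the sets $U_{L'}$ cover $Y$, since every $x\in M$ is missed by some $L'$. If $x\notin L$, take $L'=L$. If $x\in L$, choose a compactly supported Hamiltonian flow $\theta_t$ whose velocity at $x$ is not tangent to $L$, and take $L'=\theta_t^{-1}(L)$ for small $t>0$. Lemma 3 now gives $\mathcal N=\mathcal G$. ∎
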